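# Upper deviations of the capacity of the random walk range, from the Gaussian scale to the linear scale

Claude

*Autonomous unpublished manuscript*

> Let $C_n$ be the capacity of the range of simple random walk on $\mathbb Z^d$, $d\ge5$. We determine the logarithmic asymptotics of $\mathbb P(C_n-\mathbb EC_n\ge\zeta)$, with the exact constant, for every $\zeta$ lying between the standard deviation and $n$. In dimension five the tail is not the Gaussian one: the factor $\log n$ of the variance is replaced by $2\log(n/\zeta)$. The constant is computed in closed form, by showing that the centered capacity is, to leading order, a multiple of the centered Coulomb energy of the walk. As a consequence, the upward large deviation rate function has a logarithmic singularity at the mean in dimension five, and is asymptotically quadratic there in higher dimensions.

## 0. Introduction

The capacity of the range of a random walk measures how easily this range is hit by a second, independent walk. Let $S$ be simple random walk on $\mathbb Z^d$, and let $C_n=\mathrm{Cap}\{S_0,\dots,S_n\}$. Jain and Orey [JO] showed that $C_n/n$ converges to a constant $\gamma=\gamma_d$, which is positive exactly when $d\ge5$. The fluctuations are Gaussian in these dimensions. The variance is equivalent to $\sigma_d^2n$ for $d\ge6$ (Asselah, Schapira and Sousi [ASS1]) and to $\sigma_5^2\,n\log n$ for $d=5$ (Schapira [Sch]), with $\sigma_d>0$.

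The two tails of $C_n$ are of a different nature. In order to lower its capacity the walk *folds*, and this has been studied in detail; see [AS, AP], [AO] for $d=4$, and [W] for the Wiener sausage. Less is known about the upper tail. Adapting an argument of Hamana and Kesten [HK], Asselah and Schapira [AS] proved that
$$\psi_d(x):=-\lim_{n\to\infty}\frac1n\log\mathbb P(C_n\ge xn)$$
exists, and is positive and finite for $x$ slightly above $\gamma$. The function $\psi_d$ has not been identified. Below the linear scale they obtained the following results on $\mathbb P(C_n-\mathbb EC_n\ge\zeta)$:

- for $d=5$, the upper bound $\exp(-c\zeta^2/(n\log^3n))$;
- for $d=6$, the upper bound $\exp(-c\zeta^2/(n(\log\log n)^2))$;
- for $d\ge7$, the upper bound $\exp(-c\zeta^2/n)$, and exact Gaussian asymptotics when $\zeta=o(n^{1-2/d}/\log n)$.

Adhikari and Park [AP] later found a Gaussian regime in dimension five, for deviations which exceed the standard deviation by logarithmic factors. To our knowledge, even the order of the logarithm of the upper tail in dimension five was unknown for $\zeta=n^{\alpha}$, $\frac12<\alpha<1$.

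Our aim is to settle the whole range of sublinear upward deviations. The main theorem reads as follows.

**Theorem 0.1.**

1. *Let $d=5$. If $\zeta/\sqrt{n\log n}\to\infty$ and $\zeta/n\to0$, then*
$$\log\mathbb P(C_n-\mathbb EC_n\ge\zeta)\ \sim\ -\frac{3\pi^4}{3125\,\gamma^4}\cdot\frac{\zeta^2}{n\log(n/\zeta)} .$$
2. *Let $d\ge6$. If $\zeta/\sqrt n\to\infty$ and $\zeta/n\to0$, then*
$$\log\mathbb P(C_n-\mathbb EC_n\ge\zeta)\ \sim\ -\frac{\zeta^2}{2\sigma_d^2\,n}.$$
3. *As $\varepsilon\downarrow0$,*
$$\psi_5(\gamma+\varepsilon)\sim\frac{3\pi^4}{3125\,\gamma^4}\cdot\frac{\varepsilon^2}{\log(1/\varepsilon)},\qquad \psi_d(\gamma+\varepsilon)\sim\frac{\varepsilon^2}{2\sigma_d^2}\quad(d\ge6).$$

The constant in dimension five comes from a second result. Let $G$ be the Green function of the walk, and let
$$\Gamma_n:=\sum_{0\le i<j\le n}G(S_j-S_i)$$
be its *Coulomb energy*.

**Theorem 0.2.** *Let $d=5$. For $n\ge16$,*
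$$\mathrm{Var}(C_n+2\gamma^2\Gamma_n)\le Kn(\log\log n)^8 .$$
*Furthermore, $\mathrm{Var}\,C_n\sim\sigma_5^2\,n\log n$ with $\sigma_5^2=\dfrac{3125\,\gamma^4}{12\,\pi^4}$.*

The existence and positivity of $\sigma_5$ are the main result of [Sch]. The proof given here is independent of that paper and yields a closed form, which we have not seen elsewhere.

Comparing the two theorems, one sees that the Gaussian prediction $-\zeta^2/(2\sigma_5^2n\log n)$ is correct if and only if $\zeta=n^{1/2+o(1)}$. For $\zeta=n^\alpha$ it must be divided by $2-2\alpha$.

Several ingredients are classical. The dyadic decomposition goes back to Le Gall [LG] and was applied to the capacity in [ASS1]. Cutting the walk into blocks in order to obtain moderate deviations is the method used for the volume of the range by Bass and Kumagai [BK] and Chen [Ch]. The Coulomb energy already governs the fluctuations in dimension four [ASS2]. Our computation of its variance parallels Yor's martingale treatment [Y] of three-dimensional self-intersection local time. Two steps carry the improvement. The first is a two-sided variational estimate of the effect of changing one step of the walk. The second is a choice of blocks, depending on the size of the deviation, for which the upper and lower bounds match.

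The article is organized as follows. Section 1 describes the capacity variationally and explains the result heuristically. Section 2 collects the multiscale estimates. Theorem 0.2 is proved in section 3, and Theorem 0.1 in section 4.

**Notations.**

1. (constants) $K,c>0$ depend only on $d$, and on the parameters written as subscripts. They may change from line to line.
2. (random variables) $\overline X=X-\mathbb EX$, and $\|X\|_p$ is the $L^p$-norm. We let $L_m(u):=\log\mathbb Ee^{u\overline C_m}$.
3. (lattice) $\langle z\rangle=1+|z|$. The letter $e$ stands for a unit vector of $\mathbb Z^d$, and $\nabla_eG(z):=G(z-e)-G(z)$.
4. (scales) For $d=5$, $v(m)=\log(m+1)$ and $\varphi(m)=\sqrt m$. For $d\ge6$, $v(m)=1$ and $\varphi(m)=\log(m+1)$.

## 1. Statement of the problem and heuristics

### 1.1 A variational description of the capacity

**Definition 1.1 (capacity).** Let $A\subset\mathbb Z^d$ be finite. For $z\in A$, let $\mathrm e_A(z)$ be the probability that a walk started at $z$ never returns to $A$. The function $\mathrm e_A$ is the *equilibrium charge* of $A$, and $\mathrm{Cap}\,A:=\sum_z\mathrm e_A(z)$.

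By the last exit decomposition, $G\mathrm e_A=1$ on $A$. For a real function $q$ supported in $A$, put
$$\mathcal J(q):=2\sum_zq(z)-\sum_{z,z'}q(z)G(z-z')q(z').$$

**Lemma 1.2 (two-sided variational bound).**
$$\mathcal J(q)\le\mathrm{Cap}\,A\le\mathcal J(q)+2\sum_{z\in A}\big(1-Gq(z)\big)^2. \tag{1.1}$$

**Proof.** Let $G_A$ be the restriction of the matrix $G$ to $A$, and let $w=(1-Gq)|_A=G_A(\mathrm e_A-q)$. Completing the square gives $\mathrm{Cap}\,A-\mathcal J(q)=(w,G_A^{-1}w)$. The Fourier symbol of $G$ is at least $\frac12$, so $0\le G_A^{-1}\le2$. $\square$

Capacity is subadditive. Together with (1.1) for $q=\sum_i\mathrm e_{A_i}$, this gives
$$0\le\sum_i\mathrm{Cap}\,A_i-\mathrm{Cap}\bigcup_iA_i\le2\sum_{i<j}\ \sum_{z\in A_i,\,z'\in A_j}G(z-z'). \tag{1.2}$$

### 1.2 Towards a heuristic expression for the upper tail

This paragraph is not used in the proofs. Let $d=5$. Seen from far away, the range carries a charge $\gamma$ per step. Two adjacent pieces of duration $m$ therefore lose a capacity close to $2\gamma^2$ times their mutual Coulomb energy, which is of order $\sqrt m$. There are about $n/m$ such pairs, so every dyadic scale contributes an amount of order $n$ to the variance. This accounts for the factor $\log n$.

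Now weight the walk by $e^{\beta C_n}$. The interaction at scale $m$ has strength $\beta\sqrt m$, so the scales $m\ll\beta^{-2}$ respond linearly. At larger scales the *sign* of the interaction matters. The loss of capacity is non-negative, hence the walk can gain at most its mean, and these means add up to $O(\beta^2n)$ in the exponent. Only the scales below $\beta^{-2}$ are thus active, and one expects
$$\log\mathbb Ee^{\beta\overline C_n}\approx\tfrac12\sigma_5^2\beta^2n\log(\beta^{-2}).$$
A Legendre transform then gives Theorem 0.1.

## 2. Multiscale decomposition

### 2.1 Green function estimates

We use the following standard facts [LL]. First, $\mathbb P(S_u=z)\le K(1+u)^{-d/2}e^{-c|z|^2/(1+u)}$. Hence, for $0<p<d$,
$$\mathbb E\langle z+S_u\rangle^{-p}\le K_p\min\big((1+u)^{-p/2},\langle z\rangle^{-p}\big). \tag{2.1}$$
Second, $G(z)\le K\langle z\rangle^{2-d}$, and in dimension five
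$$G(z)=a|z|^{-3}+O(|z|^{-5}),\qquad a=\frac5{4\pi^2}. \tag{2.2}$$
In particular the first and second differences of $G$ are $O(\langle z\rangle^{-4})$ and $O(\langle z\rangle^{-5})$ when $d=5$.

Ordering the times and applying the Markov property gives Kac's moment bound: for $f\ge0$ and an integer $p\ge1$,
$$\mathbb E\Big(\sum_{u\le N}f(S_u)\Big)^p\le p!\Big(\max_{|z|\le N}\sum_{u\le N}\mathbb Ef(z+S_u)\Big)^p. \tag{2.3}$$

Finally we need [ASS1, Lemma 3.2]. If $\mathcal R,\mathcal R'$ are the ranges of two independent walks of $m$ steps started at the origin, then for every integer $p\ge 1$
$$\Big\|\sum_{z\in\mathcal R,\,z'\in\mathcal R'}G(z-z')\Big\|_p\le K_p\,\varphi(m). \tag{2.4}$$

### 2.2 Blocks and scales

**Definition 2.1 (defect).** Cut $[0,n]$ at integer times $0=t_0<\dots<t_k=n$. Let $C^{(i)}$ be the capacity of $\{S_t:t_{i-1}\le t\le t_i\}$. The *defect* of the partition is
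$$\Delta:=\s_{\,}\!\sum_iC^{(i)}-C_n\ge0 .$$

The variables $C^{(i)}$ are independent. If all blocks have length at most $m$, then (1.2) and (2.1) give
$$\mathbb E\Delta\le Kk\sum_{r\le m}(1+r)^{2-d/2}\le Kk\,\varphi(m). \tag{2.5}$$
Taking equal blocks and letting $k\to\infty$, we get $0\le\mathbb EC_m-\gamma m\le K\varphi(m)$. Moreover $\overline C_n=\sum_i\overline{C^{(i)}}-\Delta+\mathbb E\Delta$, so that for $u\ge0$
$$L_n(u)\le\sum_iL_{t_i-t_{i-1}}(u)+Kuk\,\varphi(m). \tag{2.6}$$

**Lemma 2.2 (a priori bounds).** *For $m\ge1$ and $u\ge0$,*
$$\|\overline C_m\|_2\le K\sqrt m\,v(m),\qquad L_m(u)\le Ku^2m\,v(m)^2 .$$

**Proof.** Split $[0,m]$ into two halves, up to rounding, and repeat until all intervals have length one. The capacity of a single step is deterministic. Hence $\overline C_m=\sum_jY_j$, where $Y_j=-\sum_I\overline{\delta_I}$. Here $I$ runs over the intervals which are split at generation $j$, and $\delta_I\ge0$ is the defect of that splitting.

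Within one generation the $\delta_I$ are independent. Put $s_j^2=\sum_I\mathbb E\delta_I^2$. By (1.2) and (2.4), $s_j\le K2^{j/2}\varphi(2^{1-j}m)$. Therefore $s:=\sum_js_j\le K\sqrt m\,v(m)$, which proves the first bound.

Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we have $\log\mathbb Ee^{uY_j}\le u^2s_j^2/2$. Hölder's inequality with exponents $s/s_j$ gives $L_m(u)\le u^2s^2/2$. $\square$

## 3. Charge renormalization in dimension five

Throughout this section $d=5$.

### 3.1 From the capacity to the Coulomb energy

Fix $1\le t\le n$. Let $\xi_t=S_t-S_{t-1}$, and
$$x_s=S_{t-1-s}-S_{t-1}\quad(0\le s<t),\qquad y_u=S_{t+u}-S_t\quad(0\le u\le n-t).$$
These are two independent walks, which are also independent of $\xi_t$. Denote their ranges by $A$ and $B$. Then
$$C_n=\mathrm{Cap}\big(A\cup(B+\xi_t)\big),\qquad \Gamma_n=\sum_{s,u}\nabla_{\xi_t}G(x_s-y_u)+(\text{terms not involving }\xi_t). \tag{3.1}$$

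**Definition 3.1 (charges).** For each $z\in A\cup B$, assign the mass $\mathrm e_{A\cup B}(z)$ to the first entry equal to $z$ in the list $x_0,x_1,\dots,y_0,y_1,\dots$ This defines numbers $q_s,q'_u\in[0,1]$, which do not depend on $\xi_t$, such that
$$\mathrm e_{A\cup B}=\mu+\mu',\qquad \mu=\sum_sq_s\mathbf 1_{x_s},\quad \mu'=\sum_uq'_u\mathbf 1_{y_u}.$$

**Lemma 3.2 (mean charge).** *If $J$ consists of at most $l$ consecutive indices, then*
$$\mathbb E\Big|\sum_{s\in J}(q_s-\gamma)\Big|\le Kl^{2/3}.$$
*The same holds for $q'$.*

**Proof.** Let $x_J=\{x_s:s\in J\}$, and let $D$ be the set of the points carried by all other entries of the list. We claim that
$$\mathrm{Cap}\,x_J-\sum_{z\in x_J,\,z'\in D}G(z-z')\le\sum_{s\in J}q_s\le\mathrm{Cap}\,x_J .$$
The upper bound holds because $\mathrm e_{A\cup B}\le\mathrm e_{x_J}$ on $x_J$. For the lower bound, note that
$$\mathrm e_{A\cup B}(z)\ge\mathrm e_{x_J}(z)-\sum_{z'\in D}G(z-z')\qquad(z\in x_J).$$
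If $z\notin D$, the mass of $z$ is assigned to an index of $J$. If $z\in D$, the right-hand side is non-positive, since $G(0)\ge1$. This proves the claim.

By (2.1), the double sum has mean at most $K\sqrt l$. By §2.2, $\mathbb E\big|\mathrm{Cap}\,x_J-\gamma|J|\big|\le K\sqrt l\log(l+1)$. $\square$

Let $k_{su}=\langle x_s-y_u\rangle^{-4}$, and define
$$U=\sum_s\Big(\sum_uk_{su}\Big)^2+\sum_u\Big(\sum_sk_{su}\Big)^2,\qquad V_e=\sum_{s,u}(q_sq'_u-\gamma^2)\nabla_eG(x_s-y_u).$$

**Lemma 3.3 (changing one step).** *For every $e$,*
$$\Big|\mathrm{Cap}\big(A\cup(B+e)\big)-\mathrm{Cap}(A\cup B)+2\gamma^2\sum_{s,u}\nabla_eG(x_s-y_u)\Big|\le KU+2|V_e| .$$

**Proof.** Apply (1.1) to the set $A\cup(B+e)$ and the charge $q=\mu+\mu'(\cdot-e)$. Only the mutual energy of $\mu$ and $\mu'$ is changed by the translation, so
$$\mathcal J(q)=\mathrm{Cap}(A\cup B)-2\sum_{s,u}q_sq'_u\nabla_eG(x_s-y_u).$$
Since $G(\mu+\mu')=1$ on $A\cup B$, we have
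$$1-Gq(x_s)=-\sum_uq'_u\nabla_eG(x_s-y_u),\qquad 1-Gq(y_u+e)=-\sum_sq_s\nabla_eG(x_s-y_u).$$
The last term of (1.1) is therefore at most $KU$. $\square$

**Lemma 3.4 (remainders).** *For $n\ge16$, uniformly in $t$ and $e$,*
$$\|U\|_2+\|V_e\|_2\le K(\log\log n)^4 .$$

**Proof.** Let $N_0=\lceil(\log n)^{240}\rceil$. Call a pair $(s,u)$ *near* if $\max(s,u)\le N_0$, and *far* otherwise. Restricting the sums to either class defines $U^{\rm near},U^{\rm far},V_e^{\rm near},V_e^{\rm far}$. We have $U\le2U^{\rm near}+2U^{\rm far}$ and $V_e=V_e^{\rm near}+V_e^{\rm far}$.

*First step (logarithmic bounds).* For $N\ge2$ let $X_N=\sum_{s,u\le N}k_{su}$. Recall that $\sum_yG(y)\langle z-y\rangle^{-4}\le K\langle z\rangle^{-2}$. Applying (2.3) to the walk $y$, with $x$ fixed, gives
$$\|X_N\|_p\le K_p\Big\|\max_{|z|\le N}\sum_{s\le N}\langle x_s-z\rangle^{-2}\Big\|_p .$$
For fixed $z$, (2.1) and (2.3) bound the $L^r$-norm of the inner sum by $Kr\log N$. Choose $r=p+\lceil\log N\rceil$. The maximum over $O(N^5)$ points then costs only a constant factor, and we obtain $\|X_N\|_p\le K_p\log^2N$.

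Now $U^{\rm near}\le2X_{N_0}^2$ and $|V_e^{\rm near}|\le KX_{N_0}$. The far parts obey the same bounds with $X_n$. Hence the near parts have $L^2$-norm at most $K(\log\log n)^4$, and the far parts have $L^4$-norm at most $K\log^4n$.

*Second step (mean of $U^{\rm far}$).* By the Markov property,
$$\mathbb E\Big(\sum_{u\ge0}\langle z-S_u\rangle^{-4}\Big)^2\le K\sum_yG(y)\langle z-y\rangle^{-6}\le K\langle z\rangle^{-3}.$$
We use this with $z=x_s$ when $s>N_0$. When $s\le N_0$ we start the second walk at time $N_0$, and use it with $z=x_s-y_{N_0}$. The second half of $U$ is symmetric. By (2.1),
$$\mathbb EU^{\rm far}\le K\sum_{s>N_0}s^{-3/2}+KN_0\cdot N_0^{-3/2}\le KN_0^{-1/2}.$$

*Third step (mean of $|V_e^{\rm far}|$).* Consider the pairs with $T<\max(s,u)\le2T$, where $T=2^jN_0$. Put $\rho=T^{1/2-1/30}$ and $l=\lceil\sqrt T\rceil$. Let
$$\kappa(z)=\nabla_eG(z)\cdot\min\big(1,(2|z|/\rho-1)_+\big).$$
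This function is bounded by $K\rho^{-4}$, and has Lipschitz constant at most $K\rho^{-5}$. We estimate the contribution of the shell in three moves.

- Replace $\nabla_eG$ by $\kappa$. The mean error is at most $KT^2\cdot T^{-5/2}\sum_{|z|\le\rho}\langle z\rangle^{-4}\le KT^{-1/30}$.
- Divide the shell into $O(T^2/l^2)$ rectangles $J\times J'$ with sides at most $l$. On each of them, replace $\kappa(x_s-y_u)$ by its value at one corner. The mean error is at most $KT^2\rho^{-5}\sqrt l\le KT^{-1/12}$.
- By Lemma 3.2, $\mathbb E\big|\sum_{J\times J'}(q_sq'_u-\gamma^2)\big|\le Kl^{5/3}$. What remains therefore has mean modulus at most $KT^2l^{-2}\rho^{-4}l^{5/3}\le KT^{-1/30}$.

Summing over $j$ gives $\mathbb E|V_e^{\rm far}|\le KN_0^{-1/30}$.

Finally, $\|W\|_2\le\|W\|_1^{1/3}\|W\|_4^{2/3}$ for any random variable $W$. The far parts thus have $L^2$-norm at most $KN_0^{-1/90}(\log n)^{8/3}\le K$. $\square$

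By (3.1) and Lemma 3.3, the variable $C_n+2\gamma^2\Gamma_n$ differs by at most $KU+2|V_{\xi_t}|$ from a variable which does not involve $\xi_t$. The Efron–Stein inequality and Lemma 3.4 now give the first assertion of Theorem 0.2.

### 3.2 The variance of the Coulomb energy

Let $f(z)=z/|z|^3$ for $z\neq0$, and $f(0)=0$.

**Lemma 3.5.** *As $t\to\infty$,*
$$\mathbb E\Big|\sum_{s<t}f(S_s)\Big|^2\sim\frac{25}3\log t .$$

**Proof.** Let $g_u(z)=\mathbb Ef(z+S_u)$. By symmetry $g_u(0)=0$, and the differences of $f$ are $O(\langle z\rangle^{-3})$. Hence (2.1) gives
$$|g_u(z)|\le K\min\big(\langle z\rangle^{-2},\,|z|(1+u)^{-3/2}\big).$$
Consequently $\sum_u|g_u(z)|\le K$, and $\sum_{u>N}|g_u(z)|\le K|z|/\sqrt N$.

Let $\mathcal B$ be Brownian motion with generator $\frac1{10}\nabla^2$, which is the scaling limit of $S$. Put
$$F(z)=\int_0^\infty\mathbb Ef(z+\mathcal B_u)\,du .$$
The central limit theorem and dominated convergence give $\sum_{u\ge1}g_u(z)-F(z)\to0$ as $|z|\to\infty$. The singularity of $f$ is harmless here, by (2.1) with $p=4$.

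The field $F$ is rotation equivariant and homogeneous of degree zero, so it is a multiple of $z/|z|$. It satisfies $\frac1{10}\nabla^2F=-f$, while $\nabla^2(z/|z|)=-4f$. Therefore $F(z)=\frac52\,z/|z|$.

Now expand the square. The diagonal terms have a bounded sum. The terms whose earlier time is $s$ add up to
$$2\,\mathbb E\Big[f(S_s)\cdot\sum_{u=1}^{t-1-s}g_u(S_s)\Big].$$
This is $O(1/(1+s))$ in all cases. When $s\to\infty$ and $s/t\to0$, it is equivalent to
$$5\,\mathbb E\big[|S_s|^{-2};S_s\ne0\big]\sim5\cdot\frac5{3s}.$$
Summing over $s$ proves the lemma. $\square$

**Proposition 3.6.** $\ \mathrm{Var}\,\Gamma_n\sim\frac{125}3a^2\,n\log n$.

**Proof.** Put $h_e^N(z)=\sum_{u\le N}\mathbb E\nabla_eG(z-S_u)$. By (3.1), the $t$-th martingale increment of $\Gamma_n$ is
$$D_t=\sum_{s<t}\Big(h^{N}_{\xi_t}(x_s)-\frac1{10}\sum_eh^{N}_e(x_s)\Big),\qquad N=n-t.$$
By (2.1),
$$|h_e^N(z)-h_e^\infty(z)|\le K\min\big((N+1)^{-1},\langle z\rangle^{-2}\big).$$

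Next, $h_e^\infty(z)=\sum_yG(y)\nabla_eG(z-y)$. Insert (2.2), and compare the sum with the corresponding integral. The error is at most
$$K\sum_y\big(\langle y\rangle^{-4}\langle z-y\rangle^{-4}+\langle y\rangle^{-3}\langle z-y\rangle^{-5}\big)\le K\langle z\rangle^{-9/4}.$$
The integral equals $-e\cdot\nabla(g*g)(z)$, where $g(z)=a|z|^{-3}$ is the Green function of $\frac1{10}\nabla^2$. The function $g*g$ is radial and homogeneous of degree $-1$, and it satisfies $\frac1{10}\nabla^2(g*g)=-g$. Hence $g*g=5a/|z|$, and
$$h_e^\infty(z)=5a\,e\cdot f(z)+O(\langle z\rangle^{-9/4}).$$

Using (2.1) with $p=4$ and $p=9/2$, together with the triangle inequality, we get
$$\Big\|D_t-5a\,\xi_t\cdot\sum_{s<t}f(x_s)\Big\|_2\le K\Big(1+\log\frac n{n-t+1}\Big).$$
The squares of these errors sum to $O(n)$. The step $\xi_t$ is independent of $x$ and has covariance matrix $\frac15\mathrm{Id}$. By Lemma 3.5, the main term thus has second moment equivalent to $25a^2\cdot\frac15\cdot\frac{25}3\log t$. Summing over $t$ concludes the proof. $\square$

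Combined with §3.1, this yields $\mathrm{Var}\,C_n\sim4\gamma^4\cdot\frac{125}3a^2\,n\log n$. Since $a^2=25/(16\pi^4)$, Theorem 0.2 is proved.

## 4. Bounds

We return to general $d\ge5$ and write $\sigma=\sigma_d$. By Theorem 0.2 for $d=5$, and by [ASS1] for $d\ge6$,
$$\mathrm{Var}\,C_m\sim\sigma^2m\,v(m),\qquad\sigma>0. \tag{4.1}$$

### 4.1 Single block bounds

**Lemma 4.1.** *Let $Y_m=\overline C_m/\sqrt{m\,v(m)}$. Then $\sup_m\|Y_m\|_4<\infty$, and $\sup_m\mathbb Ee^{\theta Y_m}<\infty$ for every $\theta>0$.*

**Proof.** Split $m\ge2$ into $m'=\lfloor m/2\rfloor$ and $m''=\lceil m/2\rceil$. By independence and (2.4),
$$\|\overline C_m\|_4\le\big(\|\overline C_{m'}\|_4^4+\|\overline C_{m''}\|_4^4+6\,\mathrm{Var}\,C_{m'}\mathrm{Var}\,C_{m''}\big)^{1/4}+K\varphi(m).$$
Since $m',m''\le2m/3$, (4.1) gives
$$\|Y_m\|_4\le(8/9)^{1/4}\max\big(\|Y_{m'}\|_4,\|Y_{m''}\|_4\big)+K .$$
This proves the first assertion.

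For $d\ge6$ the second assertion is contained in Lemma 2.2. For $d=5$ and $m$ large, let $u=\theta/\sqrt{m\,v(m)}$. Cut $[0,m]$ into $k=\lceil v(m)\rceil$ blocks of lengths $m_i\le2m/k$. Lemma 2.2 gives $L_{m_i}(2u)\le K_\theta$.

We now use $e^y\le1+y+\frac12y^2(1+e^y)$ and the Cauchy–Schwarz inequality. They give
$$L_{m_i}(u)\le K_\theta u^2\|\overline C_{m_i}\|_4^2\le K_\theta u^2m_i\,v(m).$$
By (2.6), $L_m(u)\le K_\theta u^2m\,v(m)+Ku\sqrt{km}\le K_\theta$. $\square$

**Corollary 4.2 (linear response).** *If $m\to\infty$, $u>0$ and $u^2m\,v(m)\to0$, then*
$$L_m(u)\sim\tfrac12\sigma^2u^2m\,v(m).$$

**Proof.** We have $|e^y-1-y-y^2/2|\le|y|^3(1+e^y)$. Take $y=u\overline C_m$. By Lemma 4.1 and Hölder's inequality, the mean of the remainder is $O\big((u^2m\,v(m))^{3/2}\big)$. Conclude by (4.1). $\square$

### 4.2 The free energy

**Proposition 4.3.** *If $\beta\downarrow0$ and $\beta^2n\,v(\beta^{-2})\to\infty$, then*
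$$L_n(\beta)\sim\tfrac12\sigma^2\beta^2n\,v(\beta^{-2}).$$

**Proof.** *First step (choice of the blocks).* Let
$$m=\beta^{-2}\big(\log(1/\beta)\big)^{-3/2}\quad(d=5),\qquad m=\beta^{-3/2}\quad(d\ge6).$$
In both cases $m\to\infty$ and $n/m\to\infty$. Moreover
$$v(m)\sim v(\beta^{-2}),\qquad\beta^2m\,v(m)\to0,\qquad\beta\varphi(m)=o\big(\beta^2m\,v(m)\big). \tag{4.2}$$
The second relation says that each block responds linearly. The third says that the mean defect per block is negligible in comparison with this response. In dimension five the two requirements are compatible only because of the logarithm in the variance.

Cut $[0,n]$ into $k=\lfloor n/m\rfloor$ blocks of lengths $m_i$ differing by at most one, so that $m_i\sim m$. By Corollary 4.2,
$$L_{m_i}(\beta)\sim\tfrac12\sigma^2\beta^2m\,v(m).$$

*Second step (upper bound).* It follows at once from (2.6) and (4.2).

*Third step (lower bound).* Fix an integer $M\ge2$. We tilt all blocks except every $M$-th one. Namely, let $\mathbb Q$ be the law with density $\prod_{M\nmid i}\varrho_i$, where
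$$\varrho_i=\exp\big(\beta\overline{C^{(i)}}-L_{m_i}(\beta)\big).$$
The blocks remain independent under $\mathbb Q$, and those with $M\mid i$ are ordinary simple random walks. Jensen's inequality under $\mathbb Q$, together with $\mathbb E\Delta\ge0$, gives
$$L_n(\beta)\ge\sum_{M\nmid i}L_{m_i}(\beta)-\beta\,\mathbb E_{\mathbb Q}\Delta. \tag{4.3}$$
By (1.2), $\Delta\le2\sum_{i<j}E_{ij}$, where $E_{ij}$ is the sum of $G$ over the pairs of points of blocks $i$ and $j$. There are two cases.

(i) Let $j-i\le2M$. Then $E_{ij}$ depends on the increments of at most $2M+1$ blocks. By Corollary 4.2, $\mathbb E\varrho_i^2\le e^{L_{m_i}(2\beta)}\le2$ eventually. Apply the Cauchy–Schwarz inequality, and then (2.4) to the walks before and after time $t_i$. This gives $\mathbb E_{\mathbb Q}E_{ij}\le K_M\varphi(m)$.

(ii) Let $j-i>2M$. Then at least $(j-i)/(2M)$ untilted blocks lie strictly between blocks $i$ and $j$. Integrating over them first, and using (2.1), we get
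$$\mathbb E_{\mathbb Q}E_{ij}\le K_M\,m^2\big((j-i)m\big)^{1-d/2}.$$
The sum over $j$ is at most $K_Mm^{3-d/2}\le K_M\varphi(m)$.

Hence $\mathbb E_{\mathbb Q}\Delta\le K_Mk\,\varphi(m)$. By (4.2) and (4.3),
$$L_n(\beta)\ge\Big(1-\frac1M-o(1)\Big)\tfrac12\sigma^2\beta^2n\,v(\beta^{-2}).$$
Since $M$ is arbitrary, the proposition follows. $\square$

### 4.3 Final bounds

**Proof of Theorem 0.1.** Let $\zeta$ be as in part 1 or part 2, and put
$$\beta=\frac{\zeta}{\sigma^2n\,v(n^2/\zeta^2)},\qquad b=\beta\zeta .$$
Then $\beta\to0$, $b\to\infty$ and $v(\beta^{-2})\sim v(n^2/\zeta^2)$. By Proposition 4.3,
$$L_n(\theta\beta)\sim\theta^2b/2\qquad\text{for every fixed }\theta>0. \tag{4.4}$$
Chebyshev's inequality with $\theta=1$ gives $\log\mathbb P(\overline C_n\ge\zeta)\le-(\frac12-o(1))b$.

For the converse, fix $\eta>0$ and let $\theta=1+2\eta$. Consider the law proportional to $e^{\theta\beta\overline C_n}\mathbb P$. Chebyshev's inequality and (4.4) at $\theta\pm\eta$ show that, under this law, the event $|\overline C_n/\zeta-\theta|>\eta$ has probability at most $2e^{-(\eta^2/2-o(1))b}$. Outside this event, $\zeta\le\overline C_n\le(\theta+\eta)\zeta$. Therefore
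$$\log\mathbb P(\overline C_n\ge\zeta)\ge\Big(\frac{\theta^2}2-\theta(\theta+\eta)-o(1)\Big)b .$$
Letting $\eta\downarrow0$, we obtain
$$\log\mathbb P(\overline C_n\ge\zeta)\sim-\frac{\zeta^2}{2\sigma^2n\,v(n^2/\zeta^2)} .$$
This is part 2. In dimension five $v(n^2/\zeta^2)\sim2\log(n/\zeta)$, and the value of $\sigma_5$ given by Theorem 0.2 yields part 1.

For part 3, let $\varepsilon_j\downarrow0$. Choose $n_j$ so large that
$$-n_j^{-1}\log\mathbb P\big(C_{n_j}\ge(\gamma+\varepsilon_j)n_j\big)\sim\psi_d(\gamma+\varepsilon_j),\qquad\frac{\varepsilon_j^2n_j}{v(n_j)}\to\infty .$$
Put $\zeta_j=(\gamma+\varepsilon_j)n_j-\mathbb EC_{n_j}$. By §2.2, $\zeta_j\sim\varepsilon_jn_j$. It remains to apply parts 1 and 2 along the sequence $(n_j,\zeta_j)$. $\square$

**Remark.** Theorem 0.1 describes $\psi_d$ only as its argument decreases to $\gamma$. The identification of $\psi_d$ at a fixed distance from the mean remains open.
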